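\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Szeg\H{o} Asymptotics on Finite Gap Sets]{A Necessary and Sufficient Condition for\\ Szeg\H{o} Asymptotics on Finite Gap Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a union of $g+1$ disjoint intervals. We determine which Jacobi parameters give orthogonal polynomials with Szeg\H{o} asymptotics relative to a given point of the isospectral torus of $E$: the distance to the torus must be square summable, and $g+2$ explicit series must converge. The case $g=0$ is the theorem of Damanik and Simon. We also show that asymptotics at $g+2$ points of the upper half-plane force asymptotics everywhere off the convex hull of $E$, while $g+1$ points do not. For $g\ge1$, we show that even in the Szeg\H{o} class the parameters can approach their limit too slowly for the difference to lie in any $\ell^p$, $p<\infty$.
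\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Szeg\H{o} \cite{Sz} showed in 1922 that the orthonormal polynomials of a weight on an interval have strong asymptotics off the interval if the logarithm of the weight is integrable against the equilibrium measure. Damanik and Simon \cite{DS} later found exactly which recursion coefficients produce such asymptotics. We solve the same problem with the interval replaced by a finite gap set,
\[
E=\bigcup_{j=0}^g\,[l_j,r_j],\qquad l_0<r_0<l_1<\dots<r_g .
\]
We write $\Lambda=[l_0,r_g]$ for its convex hull.

Parameters $a_n>0$, $b_n\in\R$, $n\ge1$, define a symmetric tridiagonal matrix $J$ with $J_{nn}=b_n$, $J_{n,n+1}=a_n$, and polynomials $p_n$ by $p_{-1}=0$, $p_0=1$ and
\begin{equation}\label{rec}
xp_n=a_{n+1}p_{n+1}+b_{n+1}p_n+a_np_{n-1}.
\end{equation}
We put $c_n(J)=(a_n,b_n)$, and use the same notation for two-sided matrices. The free Jacobi matrix is now replaced by the isospectral torus $\cT$. This is the set of two-sided Jacobi matrices with spectrum $E$ whose diagonal Green's functions have purely imaginary boundary values a.e.\ on $E$. Throughout, we fix $T\in\cT$ with parameters $\tilde a_n,\tilde b_n$. Its restriction to $n\ge1$ is $\tilde J$, with polynomials $\tilde p_n$. The local distance from $J$ to the torus is
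\begin{equation}\label{dn}
d_n(J)=\min_{T'\in\cT}\ \max_{|k-n|\le g+1}|c_k(J)-c_k(T')| .
\end{equation}
Consider the conditions
\begin{align*}
&(\alpha)&&\sum_{n\ge g+2}d_n(J)^2<\infty,\\
&(\beta)&&\lim_{N\to\infty}\frac{a_1\cdots a_N}{\tilde a_1\cdots\tilde a_N}\ \text{ exists in }(0,\infty),\\
&(\gamma_k)&&\lim_{N\to\infty}\sum_{n=1}^N\bigl[(J^k)_{nn}-(\tilde J^k)_{nn}\bigr]\ \text{ exists in }\R .
\end{align*}
Thus $(\gamma_1)$ is the convergence of $\sum(b_n-\tilde b_n)$. Our main result is

\begin{theorem}\label{main}
For arbitrary Jacobi parameters, the following are equivalent.
\begin{enumerate}
\item[(i)] $p_n/\tilde p_n$ converges uniformly on compact subsets of $(\C\cup\{\infty\})\setminus\Lambda$, and the limit has no zeros in $\C\setminus\R$.
\item[(ii)] $p_n/\tilde p_n$ has a finite nonzero limit at $g+2$ distinct points of the upper half-plane $\C_+$.
\item[(iii)] $(\alpha)$, $(\beta)$ and $(\gamma_1),\dots,(\gamma_{g+1})$ hold.
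\item[(iv)] $(\beta)$ and $(\gamma_1),\dots,(\gamma_{2g+2})$ hold.
\end{enumerate}
\end{theorem}

We call (i) Szeg\H{o} asymptotics. Nothing is assumed about $J$ in advance, not even boundedness. The numbers in the theorem are best possible:

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] None of the $g+3$ conditions in {\rm(iii)} follows from the others.
\item[(b)] Given any $g+1$ points of $\C_+$, there is a $J$ for which $p_n/\tilde p_n$ has a finite nonzero limit at each of them, but {\rm(i)} fails.
\item[(c)] There is a $J$ obeying $(\beta)$ and $(\gamma_1),\dots,(\gamma_{2g+1})$ for which {\rm(i)} fails.
\end{enumerate}
\end{theorem}

We turn to earlier work. For $E=[-2,2]$, the torus is the single point $\tilde a_n\equiv1$, $\tilde b_n\equiv0$, and $z^n\tilde p_n(z+z^{-1})\to(1-z^2)^{-1}$ for $|z|<1$. So the main theorem of \cite{DS} can be put as follows.

\begin{theorem}[Damanik--Simon \cite{DS}]\label{TDS}
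Let $E=[-2,2]$, $a_n\to1$, $b_n\to0$. Then {\rm(i)} holds if and only if $\sum(|a_n-1|^2+|b_n|^2)<\infty$ and $(\beta)$, $(\gamma_1)$ hold.
\end{theorem}

This is (i)$\Leftrightarrow$(iii) for $g=0$, and (iv) is implicit in their proof. Their converse needs uniform convergence on a circle around $\infty$; by Theorem~\ref{main}, two points are enough.

For $g\ge1$, only sufficient conditions seem to have been known. Those on the spectral side go back to Widom \cite{Wi}, Aptekarev \cite{Apt} and Peherstorfer--Yuditskii \cite{PY}. Write the spectral measure of $J$ as $f(x)\,dx+d\mu_{\rm s}$, and let $\{E_j\}$ be the eigenvalues of $J$ outside $E$.

\begin{theorem}[Christiansen--Simon--Zinchenko \cite{CSZ2}]\label{TCSZ2}
Let $\sigma_{\rm ess}(J)=E$. Any two of the following imply the third:
\begin{enumerate}
\item[(a)] $\int_E\log f(x)\,\dist(x,\R\setminus E)^{-1/2}\,dx>-\infty$;
\item[(b)] $\sum_j\dist(E_j,E)^{1/2}<\infty$;
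\item[(c)] $a_1\cdots a_n/\capa(E)^n$ is bounded away from $0$ and $\infty$.
\end{enumerate}
If they hold, there is an element of $\cT$ to which the parameters of $J$ are asymptotic, and {\rm(i)} holds relative to that element.
\end{theorem}

Such $J$ form the Szeg\H{o} class. The result closest to ours goes beyond this class. In it, $\omega\in\R^g$ is the vector of harmonic measures of $E\cap[l_0,r_j]$, $0\le j<g$.

\begin{theorem}[Christiansen--Simon--Zinchenko \cite{CSZ3}]\label{TCSZ3}
Suppose that
\begin{equation}\label{l2}
\sum_n|c_n(J)-c_n(T)|^2<\infty .
\end{equation}
Suppose also that for each $\mathbf k\in\Z^g$, the series $\sum_ne^{2\pi i(\mathbf k\cdot\omega)n}(c_n(J)-c_n(T))$ converges, with partial sums bounded by $C_\ve e^{\ve|\mathbf k|}$ for every $\ve>0$. Then $p_n/\tilde p_n$ has a finite nonzero limit at each point of $\C\setminus\R$.
\end{theorem}

In general these are infinitely many conditions. The lack of an ``if and only if'' statement is pointed out in \cite{CSZ3} and again in \cite{CSZ4}. The authors of \cite{CSZ3} suspected that the converse of Theorem~\ref{TCSZ3} holds. Whether \eqref{l2} holds in the Szeg\H{o} class is Open Question~1 of \cite{CSZ2}, and a positive answer is conjectured in \cite{Chr}. Both expectations turn out to be false:

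\begin{theorem}\label{slow}
Let $g\ge1$. There is a $J$ in the Szeg\H{o} class which obeys {\rm(i)} and $c_n(J)-c_n(T)\to0$, but has $\sum_n|c_n(J)-c_n(T)|^p=\infty$ for every $p<\infty$.
\end{theorem}

The right substitute for \eqref{l2} is $(\alpha)$, which lets $J$ drift along the torus. A condition of this type first appeared in the periodic version, due to Damanik--Killip--Simon \cite{DKS}, of the Killip--Simon theorem \cite{KS}. Its spectral meaning is known for every $E$ (see the remark after Lemma~\ref{lip} for the form used in \cite{Yu}).

\begin{theorem}[Yuditskii \cite{Yu}]\label{TYu}
$(\alpha)$ holds if and only if $J$ is bounded, $\sigma_{\rm ess}(J)=E$, and
\[
\int_E|\log f(x)|\dist(x,\R\setminus E)^{1/2}\,dx+\sum_j\dist(E_j,E)^{3/2}<\infty .
\]
\end{theorem}

Combined with Theorem~\ref{main}, this shows that Szeg\H{o} asymptotics force $f>0$ a.e.\ on $E$. Our proofs do not use Theorem~\ref{TYu}. That of Theorem~\ref{main} needs only the classical facts about $\cT$ recalled in Section~\ref{s2}.

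The method is to transplant a finite stretch of $J$ into $T$ and study the resulting perturbation determinant. In Section~\ref{s3}, we split its logarithm into a polynomial part and the Cauchy transform of a positive measure, whose mass, $H$, is a combination of traces. Section~\ref{s4} links the determinant to $p_n/\tilde p_n$. The core of the paper is Section~\ref{s5}, where we prove that $H$ is comparable to $\sum d_n^2$. Both inequalities are deduced from the positivity of $H$. Theorem~\ref{main} is proved in Section~\ref{s6}, Theorem~\ref{sharp} in Section~\ref{s7}, and Theorem~\ref{slow} in Section~\ref{s8}.

Several ingredients are borrowed. Reading necessary conditions off Taylor coefficients at infinity comes from \cite{KS,DS}, and the use of $|\text{transmission}|\le1$ in a sum rule from Deift--Killip \cite{DK}. For $g=0$, the splitting in Section~\ref{s3} and the advantage of two-sided matrices are found in Nazarov--Peherstorfer--Volberg--Yuditskii \cite{NPVY}. Michor--Teschl \cite{MT} identified the perturbation determinant with the inverse transmission coefficient on a finite gap background. One auxiliary point in each gap is used in \cite{Yu}, and sum rules with polynomial potentials on several intervals are studied in \cite{GNR}. The estimate of Section~\ref{s5} is a quantitative relative of Theorem~\ref{TYu}, with a different proof.

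\section{The Isospectral Torus}\label{s2}

This section fixes notation and records what we need about $\cT$. Let
\[
R(x)=\prod_{j=0}^g(x-l_j)(x-r_j),\qquad y(x)=\sqrt{R(x)},
\]
with $y$ analytic on $\C\setminus E$ and $y\sim x^{g+1}$ at $\infty$. For a bounded two-sided Jacobi matrix $K$, let $K_I$ be its restriction to an interval $I\subset\Z$, and put
\begin{gather*}
G=(x-K)^{-1},\qquad U_n=1+2a_nG_{n,n+1},\\
M_n^-=[(x-K_{(-\infty,n]})^{-1}]_{nn},\qquad M_n^+=[(x-K_{(n,\infty)})^{-1}]_{n+1,n+1}.
\end{gather*}
With $w=a_n^2M_n^-M_n^+$, the resolvent formula gives $G_{nn}=M_n^-/(1-w)$, $G_{n+1,n+1}=M_n^+/(1-w)$ and $U_n=(1+w)/(1-w)$. Hence
\begin{gather}
U_n^2-4a_n^2G_{nn}G_{n+1,n+1}=1,\label{wr}\\
M_n^-=\frac{2G_{nn}}{U_n+1},\qquad a_n^2M_n^+=\frac{U_n-1}{2G_{nn}}.\label{mf}
\end{gather}

Let $P_n=P_n(K)$ and $Q_n=Q_n(K)$ be the polynomial parts at $\infty$ of $yG_{nn}$ and $yU_n$. They are real and monic, of degrees $g$ and $g+1$. Their coefficients are polynomials in the $c_k(K)$ with $|k-n|\le g$. Since $U_n=1+O(x^{-2})$, the two top coefficients of $Q_n$ do not depend on $K$ or $n$. Over the $j$-th gap lies the smooth closed curve
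\[
O_j=\{(\mu,\zeta)\in\R^2: r_{j-1}\le\mu\le l_j,\ \zeta^2=R(\mu)\}.
\]
The following facts are classical; see \cite[Chapters 8 and 9]{Te} and \cite{CSZ1}.

\begin{enumerate}
\item[(T1)] For $K\in\cT$, we have $yG_{nn}=P_n$ and $yU_n=Q_n$, and $P_n$ has one zero $\mu_j$ in each closed gap. By \eqref{wr},
\begin{equation}\label{mum}
Q_n^2-4a_n^2P_nP_{n+1}=R,
\end{equation}
so $(\mu_j,Q_n(\mu_j))\in O_j$. These $g$ points are the Dirichlet data of $K$ at $n$.
\item[(T2)] There is a real analytic map $c=(a,b):\R^g/\Z^g\to(0,\infty)\times\R$ such that $\cT$ consists of the matrices $T(\vp)$ with parameters $c_n(\vp)=c(\vp+n\omega)$. The map from $\vp$ to the Dirichlet data of $T(\vp)$ at $0$ is a diffeomorphism of $\R^g/\Z^g$ onto $O_1\times\dots\times O_g$. (Its inverse is the Abel map.)
\item[(T3)] $\log a(\vp)=\log\capa(E)+\chi(\vp+\omega)-\chi(\vp)$ for a real analytic $\chi$ on $\R^g/\Z^g$. (This is the theta function formula for $a_n$; we use it only in Section~\ref{s8}.)
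\end{enumerate}
We choose the origin so that $T=T(0)$. Until Section~\ref{s6}, constants $C$ depend only on $E$.

\begin{lemma}\label{lip}
For all $n,\vp,\vp'$,
\[
\dist(\vp-\vp',\Z^g)\le C\max_{|k-n|\le g}|c_k(\vp)-c_k(\vp')| .
\]
\end{lemma}

\begin{remark}
If $T(\vp_n)$ attains the minimum in \eqref{dn}, the lemma gives
\begin{equation}\label{drift}
\dist(\vp_n-\vp_{n-1},\Z^g)\le C(d_n+d_{n-1}).
\end{equation}
So $(\alpha)$ holds if and only if $c_n(J)=c_n(\vp_n)+\ve_n$ with $\vp_n-\vp_{n-1}$ and $\ve_n$ square summable. This is essentially how the condition is stated in \cite{Yu}.
\end{remark}

\begin{proof}
$P_n$ and $Q_n$ are Lipschitz functions of the parameters on the right. The zeros of $P_n$ lie in distinct closed gaps, so they are uniformly separated and depend on $P_n$ in a Lipschitz way. Thus the Dirichlet data at $n$ are Lipschitz functions of these parameters. They are the data of $T(\vp+n\omega)$ at $0$, so (T2) applies.
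\end{proof}

\begin{lemma}\label{span}
The polynomials $P_n(T),Q_n(T)$, $n\in\Z$, span all real polynomials of degree at most $g+1$.
\end{lemma}

\begin{proof}
The diagonal of $(x-T)G=1$ gives $Q_n+Q_{n-1}=2(x-\tilde b_n)P_n$. Subtracting \eqref{mum} at $n-1$ from \eqref{mum} at $n$, we then get
\[
(x-\tilde b_n)(Q_n-Q_{n-1})=2(\tilde a_n^2P_{n+1}-\tilde a_{n-1}^2P_{n-1}).
\]
Let $\cV$ be the span in question. Its elements of degree at most $g$ are spanned by the $P_n$ and the $Q_n-Q_{n-1}$. So the two identities show that $xf\in\cV$ whenever $f\in\cV$ and $\deg f\le g$. Let $f_0\in\cV$ be nonzero of least degree. Then $\cV$ contains every multiple of $f_0$ of degree at most $g+1$, and by division with remainder it contains nothing else. By \eqref{mum}, $f_0^2$ divides $R$. Since $R$ has simple zeros, $f_0$ is constant.
\end{proof}

\section{A Positive Sum Rule}\label{s3}

We now study small, finitely supported perturbations of $T$. Let $\xi_1,\dots,\xi_g$ be the midpoints of the gaps and
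\[
A(x)=\prod_{j=1}^g(x-\xi_j).
\]
Let $4\rho$ be the length of the shortest gap ($\rho=1$ if $g=0$), and let $E_\rho$ be the set of reals within distance $\rho$ of $E$. Then $|A|\ge\rho^g$ on $E_\rho$. Fix $\eta_0>0$ with $3\eta_0<\rho$ and $2\eta_0<\min a(\vp)$. For $\eta\le\eta_0$, let $\cB_\eta$ be the convex set of two-sided $K$ such that $c_n(K)-c_n(T)$ is finitely supported and everywhere less than $\eta$ in norm. Such $K$ have $\|K-T\|<\rho$. Define
\begin{align*}
D(x;K)&=\prod_n\frac{\tilde a_n}{a_n(K)}\ \det\bigl((x-K)(x-T)^{-1}\bigr),\\
F(x;K)&=-\int_0^1\Tr\bigl[(K-T)(x-T-s(K-T))^{-1}\bigr]ds-\sum_n\log\frac{a_n(K)}{\tilde a_n}.
\end{align*}
Then $D=e^F$. The function $F$ is analytic off the set of reals within distance $\|K-T\|$ of $E$, and real on the rest of $\R$. It is smooth in the parameters of $K$, with
\begin{equation}\label{grad}
\frac{\partial F}{\partial b_n}=-G_{nn}(x;K),\qquad a_n\frac{\partial F}{\partial a_n}=-U_n(x;K).
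\end{equation}
Near infinity, $F=-\sum_{k\ge0}\tau_k(K)x^{-k}$, where
\[
\tau_0(K)=\sum_n\log\frac{a_n(K)}{\tilde a_n},\qquad \tau_k(K)=\frac1k\Tr(K^k-T^k).
\]
Let $A(x)y(x)=\sum_{j\le2g+1}\lambda_jx^j$ be the Laurent expansion at $\infty$.

\begin{theorem}\label{sum}
For $K\in\cB_{\eta_0}$, there are a real polynomial $\Pi$ of degree at most $g+1$ and a positive measure $\nu$, supported within distance $\|K-T\|$ of $E$, such that
\begin{equation}\label{rep}
y(x)F(x;K)=\Pi(x;K)+\Phi(x;K),\qquad \Phi(x;K)=\int\frac{d\nu(t)}{A(t)(t-x)} .
\end{equation}
The mass $H(K)=\nu(\R)$ is given by
\begin{equation}\label{H}
H(K)=\sum_{k=0}^{2g+2}\lambda_{k-1}\tau_k(K).
\end{equation}
\end{theorem}

\begin{remark}
The coefficients of $\Pi$ are related to $\tau_0,\dots,\tau_{g+1}$ by a fixed invertible triangular matrix. For $E=[-2,2]$, $H=\sum(\frac12b_n^2+a_n^2-1-2\log a_n)$ is the functional of \cite{KS}.
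\end{remark}

\begin{proof}
We first express $D$ by Wronskians. Let $K-T$ be supported in the interior of $I=[i,j]$. By the Schur complement formula, the compression of $(x-K)^{-1}$ to $\ell^2(I)$ is the inverse of a tridiagonal matrix $S_K$. It is $x-K_I$ with the first and last diagonal entries changed by amounts which are the same for $K$ and $T$. So $\det((x-K)(x-T)^{-1})=\det S_K/\det S_T$. By Cramer's rule, $G_{ij}(K)=a_i\cdots a_{j-1}/\det S_K$. Hence $D=G_{ij}(T)/G_{ij}(K)$.

For nonreal $x$, let $\psi^\pm$ solve $T\psi=x\psi$, with $\psi_0^\pm=1$ and $\psi^\pm\in\ell^2$ at $\pm\infty$. Let $W(f,h)=a_n(f_{n+1}h_n-f_nh_{n+1})$. By \eqref{mf} and (T1),
\begin{equation}\label{psi}
\psi_1^\pm=\frac{Q_0\mp y}{2\tilde a_0P_0},\qquad W(\psi^-,\psi^+)=\frac y{P_0},
\end{equation}
where $P_0,Q_0$ belong to $T$. Let $u^\pm$ be the solutions of $Ku=xu$ that equal $\psi^\pm$ near $\pm\infty$. Since $G_{ij}(K)=u_i^-u_j^+/W(u^-,u^+)$, and likewise for $T$,
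\[
D=\frac{W(u^-,u^+)}{W(\psi^-,\psi^+)} .
\]
In particular, $D$ is a nonzero rational function of $x$ and $y$. So $F$ extends continuously from $\C_+$ to $\R$, apart from finitely many points where it grows at most logarithmically.

At $x=t+i0$ with $t$ interior to $E$, $y$ is purely imaginary, so $\psi^-=\overline{\psi^+}$ by \eqref{psi}. Near $-\infty$, we have $u^+=D\psi^++B\psi^-$ for some $B$. Comparing the values of $W(\overline{u^+},u^+)$ at $\pm\infty$ gives
\begin{equation}\label{DB}
|D|^2=1+|B|^2\ge1 .
\end{equation}
For use in Section~\ref{s7}, we note that Green's identity for $\psi^+$ and $u^+$ gives
\begin{equation}\label{born}
B=\frac{P_0}y\sum_n\psi_n^+\bigl((K-T)u^+\bigr)_n .
\end{equation}

On each component of $\R\setminus E$, $D$ is real and analytic. So there $\Ima F(t+i0)$ is a step function that drops at each zero of $D$, and it vanishes off $E_\rho$. Thus $\Ima F\ge0$ on each $(r_j,r_j+\rho]$ and $\Ima F\le0$ on each $[l_j-\rho,l_j)$. Counting the band edges and midpoints to the right of $t$, we find
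\[
(Ay)(t+i0)=\begin{cases}\phantom{-}|Ay|,&t\in(r_j,r_j+\rho],\\ \ i\,|Ay|,&t\in E,\\ -|Ay|,&t\in[l_j-\rho,l_j).\end{cases}
\]
Together with \eqref{DB}, this shows that $d\nu=\pi^{-1}\Ima(AyF)(t+i0)\,dt$ is positive. Since $yF=O(x^{g+1})$ at $\infty$, \eqref{rep} is Cauchy's formula. Multiplying it by $A$, we get
\begin{equation}\label{rep2}
AyF=(\text{a polynomial of degree}\le2g+1)+\int\frac{d\nu(t)}{t-x},
\end{equation}
and the coefficient of $x^{-1}$ gives \eqref{H}.
\end{proof}

\section{Szeg\H{o} Asymptotics and Perturbation Determinants}\label{s4}

To apply Theorem~\ref{sum} to $J$, we need
\begin{equation}\label{conv}
c_n(J)-c_n(T)\to0 .
\end{equation}
This follows from $(\beta)$ and $(\gamma_1)$. It also follows from asymptotics at a single point:

\begin{lemma}\label{one}
If $p_n(x)/\tilde p_n(x)$ has a finite nonzero limit at one point $x\in\C_+$, then \eqref{conv} holds.
\end{lemma}

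\begin{proof}
Put $z_n=p_n(x)/p_{n-1}(x)$ and define $\tilde z_n$ likewise. Since $1/\tilde z_n=\tilde a_n[(x-\tilde J_{[1,n]})^{-1}]_{nn}$, the $\tilde z_n$ stay in a compact subset of $\C_+$. By hypothesis, $z_n-\tilde z_n\to0$. The Christoffel--Darboux formula reads
\[
a_n=\frac{\Ima x}{\Ima z_n}\cdot\frac{\sum_{k<n}|p_k(x)|^2}{|p_{n-1}(x)|^2}.
\]
Since $x$ is not an eigenvalue of $\tilde J$, $\sum|\tilde p_k(x)|^2=\infty$, and it follows that $a_n/\tilde a_n\to1$. Then $b_n=x-a_nz_n-a_{n-1}/z_{n-1}$ gives $b_n-\tilde b_n\to0$.
\end{proof}

Assume \eqref{conv} for the rest of this section. For $m\le n$, let $K_{m,n}$ be the two-sided matrix with parameters $c_k(J)$ for $m<k\le n$ and $c_k(T)$ otherwise. Given $\eta$, it lies in $\cB_\eta$ for all large $m$. \emph{For a quantity depending on $m$ and $n$, the symbols ``$\to0$'' and ``$o(1)$'' refer to $m\to\infty$, uniformly in $n>m$.}

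For adjacent intervals $I,I'$ with $\max I=k$, let
\[
\kappa(K;I,I')=1-a_k^2\,[(x-K_I)^{-1}]_{kk}\,[(x-K_{I'})^{-1}]_{k+1,k+1}.
\]
This is the perturbation determinant of $K_{I\cup I'}$ relative to $K_I\oplus K_{I'}$. It equals the ratio of the $kk$ entries of the resolvents of $K_I$ and $K_{I\cup I'}$. Therefore, if the spectrum of $K_{I\cup I'}$ lies in a fixed compact interval, $\kappa$ is bounded above and away from zero, locally uniformly for $x$ off that interval. Abbreviate
\begin{gather*}
\kappa_0(J)=\kappa(J;[1,m],(m,n]),\\
\kappa_1(K)=\kappa(K;(-\infty,m],(m,n])\ \kappa(K;(-\infty,n],(n,\infty)).
\end{gather*}

\begin{lemma}\label{comp}
For $x\in\C\setminus\R$ and large $m<n$,
\begin{equation}\label{exact}
\frac{p_n}{\tilde p_n}=\frac{p_m}{\tilde p_m}\cdot\frac{\kappa_0(J)}{\kappa_0(\tilde J)}\cdot\frac{\kappa_1(T)}{\kappa_1(K_{m,n})}\cdot e^{F(x;K_{m,n})} .
\end{equation}
Moreover:
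\begin{enumerate}
\item[(a)] $p_n(x)/\tilde p_n(x)$ has a finite nonzero limit if and only if $F(x;K_{m,n})\to0$.
\item[(b)] $(\beta)$ holds if and only if $\tau_0(K_{m,n})\to0$, and $(\gamma_k)$ holds if and only if $\tau_k(K_{m,n})\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta(J)=\det(x-J_{(m,n]})/(a_{m+1}\cdots a_n)$. Since $p_n=\det(x-J_{[1,n]})/(a_1\cdots a_n)$, we have $p_n/p_m=\kappa_0(J)\Delta(J)$. Now cut both $K_{m,n}$ and $T$ at the bonds $(m,m+1)$ and $(n,n+1)$. The outer pieces agree, so by multiplicativity of perturbation determinants,
\[
D(x;K_{m,n})=\frac{\kappa_1(K_{m,n})\,\Delta(J)}{\kappa_1(T)\,\Delta(\tilde J)} .
\]
This proves \eqref{exact}.

(a) Approximate $(x-t)^{-1}$ uniformly by polynomials in $t$. This shows that a diagonal resolvent entry at site $k$ changes by $o(1)$ if the parameters within each fixed distance of $k$ change by $o(1)$. So both ratios of $\kappa$'s in \eqref{exact} are $1+o(1)$. By the Cauchy criterion, the limit exists and is nonzero if and only if $e^{F(x;K_{m,n})}=1+o(1)$. Finally, $F(x;K_{m,m})=0$, and $F(x;K_{m,n})-F(x;K_{m,n-1})\to0$ by \eqref{grad}. So $F$ cannot pass from near $0$ to near a nonzero multiple of $2\pi i$, and $e^F=1+o(1)$ is equivalent to $F\to0$.

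(b) The entry $(K^k)_{jj}$ depends only on the parameters within distance $k$ of $j$. Hence
\[
k\,\tau_k(K_{m,n})=\sum_{m<j\le n}\bigl[(J^k)_{jj}-(\tilde J^k)_{jj}\bigr]+o(1),
\]
and $\tau_0(K_{m,n})=\sum_{m<j\le n}\log(a_j/\tilde a_j)$. Apply the Cauchy criterion again.
\end{proof}

\section{The Distance to the Torus}\label{s5}

This section is devoted to the following estimate, in which $d_n(K)$ is defined by \eqref{dn} for all $n\in\Z$.

\begin{theorem}\label{two}
There are $\eta,C>0$ such that for all $K\in\cB_\eta$,
\begin{equation}\label{twoeq}
C^{-1}\sum_nd_n(K)^2\le H(K)\le C\sum_nd_n(K)^2 .
\end{equation}
\end{theorem}

Choose $\varrho$ with $E_\rho\subset(-\varrho,\varrho)$, and let $\Gamma_j$ be the circle $|x|=j\varrho$. The quantity
\[
e_n(K)=\max_{x\in\Gamma_3}\bigl(|yG_{nn}-P_n|+|yU_n-Q_n|\bigr)
\]
measures the failure of (T1) for $K$. The first inequality in \eqref{twoeq} is immediate from the next two lemmas. The first of them rests on the familiar fact that a nonnegative function with bounded Hessian dominates the square of its gradient.

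\begin{lemma}\label{gl}
For $K\in\cB_{\eta_0/2}$, we have $\sum_ne_n(K)^2\le CH(K)$.
\end{lemma}

\begin{proof}
Fix $x\in\Gamma_2$. By \eqref{rep}, $|\Phi(x;K)|\le C_1H(K)$ on $\cB_{\eta_0}$. So for $u\in\{0,1,i\}$, the function
\[
f(K)=C_1H(K)+\Real\bigl(u\,\Phi(x;K)\bigr)
\]
obeys $0\le f\le2C_1H$ on $\cB_{\eta_0}$.

Both $H$ and $\Phi(x;\cdot)$ are integrals of $F$ over $\Gamma_1$ against bounded kernels, and $\|G\|\le C$ on $\Gamma_1$. By \eqref{grad}, the first partial derivatives of $f$ are bounded on $\cB_{\eta_0}$. Let $v=(v_n^a,v_n^b)$ be a finitely supported change of the parameters, and $V$ the corresponding tridiagonal matrix. The second derivative of $F$ in the direction $v$ is
\begin{equation}\label{hess}
-\Tr(VGVG)+\sum_n(v_n^a/a_n)^2 .
\end{equation}
So that of $f$ is at most $C_2\|v\|_2^2$.

Take $K\in\cB_{\eta_0/2}$, and let $v$ be the restriction of $\nabla f(K)$ to a finite interval. There is a fixed $s\in(0,1/C_2]$ for which $K-sV\in\cB_{\eta_0}$. By Taylor's formula,
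\[
0\le f(K-sV)\le f(K)-\tfrac12s\|v\|_2^2 .
\]
Hence $\|\nabla f(K)\|_2^2\le CH(K)$. Using the three values of $u$, we get $\|\nabla\Phi(x;K)\|_2^2\le CH(K)$.

Now $\Phi$ is $yF$ minus its polynomial part. So by \eqref{grad},
\[
\frac{\partial\Phi}{\partial b_n}=-(yG_{nn}-P_n),\qquad a_n\frac{\partial\Phi}{\partial a_n}=-(yU_n-Q_n).
\]
These functions are analytic outside $\Gamma_1$ and vanish at $\infty$, so their maxima on $\Gamma_3$ are bounded by a constant times their $L^2(\Gamma_2)$ norms. Integrating the bound on $\nabla\Phi$ over $x\in\Gamma_2$ finishes the proof.
\end{proof}

\begin{lemma}\label{near}
If $\eta$ is small and $K\in\cB_\eta$, then $d_n(K)\le C(e_n(K)+e_{n+1}(K))$.
\end{lemma}

\begin{proof}
Put $e=e_n(K)+e_{n+1}(K)$. Multiplying \eqref{wr} by $R$, we see that
\begin{equation}\label{appr}
Q_n^2-4a_n^2P_nP_{n+1}-R=O(e)
\end{equation}
on $\Gamma_3$, and so inside $\Gamma_3$ by the maximum principle.

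The polynomials $P_n(K)$, $Q_n(K)$ are within $O(\eta)$ of those for $T$. So for small $\eta$, $P_n(K)$ has $g$ real, uniformly separated zeros $\mu_j$, and $(\mu_j,Q_n(\mu_j))$ is within $O(\eta)$ of $O_j$. By \eqref{appr}, the function $\zeta^2-R(\mu)$ is $O(e)$ at this point. That function has nonzero gradient on $O_j$ and no other zeros nearby. Hence the point is within $O(e)$ of $O_j$. By (T2), there is a $T'\in\cT$ whose Dirichlet data at $n$ are within $O(e)$ of these $g$ points.

It follows that $P_n(K)-P_n(T')$ has coefficients $O(e)$. So does $Q_n(K)-Q_n(T')$, since it has degree less than $g$ and is $O(e)$ at each $\mu_j$. By the definition of $e_n$, the functions $G_{nn}$ and $U_n$ for $K$ and for $T'$ differ by $O(e)$ on $\Gamma_3$. On that circle, $G_{nn}$ and $U_n+1=2G_{nn}/M_n^-$ are bounded away from zero. So by \eqref{mf}, the functions $M_n^-$ and $a_n^2M_n^+$ for $K$ and for $T'$ also differ by $O(e)$.

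Comparing Laurent coefficients, we find that $a_n$, and any fixed number of moments of the two half-line spectral measures, differ by $O(e)$. As the $a$'s are bounded below, each Jacobi parameter is a Lipschitz function of finitely many moments. Thus $c_k(K)-c_k(T')=O(e)$ for $|k-n|\le g+1$.
\end{proof}

For the second inequality, we compute $H$ up to a line integral along the path that $K$ traces on the torus. We then dispose of that integral by running the path backwards.

\begin{proof}[Proof of Theorem~\ref{two}]
Only the upper bound remains. Let $L=g+1$. By \eqref{H}, $H(K)=\sum_n[h_n(K)-h_n(T)]$, where
\[
h_n(K)=\lambda_{-1}\log a_n+\sum_{k=1}^{2g+2}\frac{\lambda_{k-1}}k(K^k)_{nn}
\]
depends only on the $c_j$ with $|j-n|\le L$. So $X_j=\sum_n\partial h_n/\partial c_j$ depends only on the $c_i$ with $|i-j|\le2L$. Theorem~\ref{sum} holds with any $T'\in\cT$ in place of $T$, and with the same $h_n$. It says that $T'$ is a local minimum. Therefore
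\begin{equation}\label{EL}
X_j(T')=0\quad\text{for all }T'\in\cT\text{ and all }j .
\end{equation}

Let $T(\vp_n)$ attain the minimum in $d_n(K)$. By Lemma~\ref{lip}, we may take $\vp_n\in\R^g$ with $|\vp_n|\le C\eta$, and $\vp_n=0$ for large $|n|$. Write
\[
c_n(K)=c_n(\vp_n)+\ve_n,\qquad q_n=|\vp_n-\vp_{n-1}|+|\ve_n| .
\]
By \eqref{drift}, $\sum q_n^2\le C\sum d_n(K)^2$. Let $\vp(t)$, $t\in\R$, interpolate the $\vp_n$ linearly. It traces a closed polygon $\gamma$ in $\R^g$.

We deform $T$ into $K$ one site at a time. For $t=m-1+s$, $m\in\Z$, $0\le s\le1$, define $K_t$ by
\[
c_j(K_t)=\begin{cases}c_j(K),&j<m,\\ c_m(\vp(t))+s\ve_m,&j=m,\\ c_j(\vp(t)),&j>m.\end{cases}
\]
This is continuous in $t$. For some $t_0\in\mathbb N$, we have $K_t=T$ for $t\le-t_0$ and $K_t=K$ for $t\ge t_0$. Fix $N>t_0+4L$ and let
\[
S(t)=\sum_{n\le N}[h_n(K_t)-h_n(T)],
\]
so that $H(K)=\int_{-t_0}^{t_0}S'(t)\,dt$. For $m-1<t<m$, we compute $S'(t)$ by the chain rule. Only the $c_j$ with $m\le j\le N+L$ contribute, and their derivatives in $t$ are $O(q_m)$. There are three ranges.

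If $m\le j\le m+2L$, then $\partial S/\partial c_j=X_j(K_t)$. Within distance $2L$ of $j$, $K_t$ differs from $T(\vp(t))$ by $O(q_{m-2L}+\dots+q_m)$. By \eqref{EL}, these $j$ contribute $O(q_{m-2L}^2+\dots+q_m^2)$.

If $m+2L<j\le N-L$, then $\partial S/\partial c_j=X_j(T(\vp(t)))=0$.

If $N-L<j\le N+L$, then $K_t$ agrees with $T(\vp(t))$ within distance $2L$ of $j$. These $j$ contribute $\theta_N(\vp'(t))$, where
\[
\theta_N=\sum_{N-L<j\le N+L}\ \sum_{n\le N}\frac{\partial h_n}{\partial c_j}(T(\vp))\cdot dc_j(\vp)
\]
is a one-form on $\R^g$ that does not depend on $K$.

Integrating, we obtain, with a constant independent of $N$,
\begin{equation}\label{loop}
H(K)=\oint_\gamma\theta_N+O\Bigl(\sum_nq_n^2\Bigr).
\end{equation}
This computation did not use that the $\vp_n$ are minimizers. So it also applies to the matrix $K'$ with $c_n(K')=c_n(\vp_{-n})$, which lies in $\cB_{\eta_0}$ if $\eta$ is small. Its polygon is $\gamma$ with the opposite orientation. Add the two instances of \eqref{loop}, with the same large $N$. Since $H(K')\ge0$,
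\[
H(K)\le H(K)+H(K')\le C\sum_nq_n^2\le C\sum_nd_n(K)^2 .\qedhere
\]
\end{proof}

\section{A Necessary and Sufficient Condition}\label{s6}

We can now prove Theorem~\ref{main}, in a slightly longer form.

\begin{theorem}\label{five}
Each of {\rm(i)--(iv)} in Theorem~\ref{main} is equivalent to
\begin{enumerate}
\item[(v)] \eqref{conv} holds, $\Pi(\,\cdot\,;K_{m,n})\to0$, and $H(K_{m,n})\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(v)$\Rightarrow$(i). By \eqref{rep}, $F(x;K_{m,n})\to0$ for nonreal $x$. By Lemma~\ref{comp}(a), $p_n/\tilde p_n$ has a finite nonzero limit at each such $x$.

Let $\cK\subset\C\setminus\Lambda$ be compact. Fix $m$ so large that, for all $n>m$, $\|K_{m,n}-T\|<\frac12\dist(\cK,\Lambda)$ and $\Pi$, $H$ are bounded. Then $F(x;K_{m,n})$ is bounded on $\cK$, uniformly in $n$. The factors $\tilde p_m$, $\kappa_0(\tilde J)$, $\kappa_1(T)$ and $\kappa_1(K_{m,n})$ in \eqref{exact} are bounded above and away from zero on $\cK$. Also
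\[
p_m\kappa_0(J)=p_m-a_mp_{m-1}[(x-J_{(m,n]})^{-1}]_{m+1,m+1}
\]
is bounded there, because $J_{(m,n]}$ is a restriction of $K_{m,n}$. So $\{p_n/\tilde p_n\}$ is locally bounded on $\C\setminus\Lambda$, and near $\infty$ by the maximum principle. Vitali's theorem gives (i).

(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(v). Lemma~\ref{one} gives \eqref{conv}. Call the points $x_1,\dots,x_{g+2}$, and let $\Omega(x)=\prod_j(x-x_j)(x-\bar x_j)$. By Lemma~\ref{comp}(a), $F(\,\cdot\,;K_{m,n})\to0$ at all $2g+4$ zeros of $\Omega$. The functional $f\mapsto\sum_{\Omega(z)=0}f(z)/\Omega'(z)$ annihilates polynomials of degree at most $2g+2$, and it sends $(t-x)^{-1}$ to $1/\Omega(t)$. Applied to \eqref{rep2}, it yields
\[
\int\frac{d\nu(t)}{\Omega(t)}=\sum_{\Omega(z)=0}\frac{A(z)y(z)F(z;K_{m,n})}{\Omega'(z)}\to0 .
\]
Since $\Omega$ is positive and bounded on $E_\rho$, we get $H(K_{m,n})\to0$. Now \eqref{rep} shows that $\Pi\to0$ at $g+2$ distinct points. As $\deg\Pi\le g+1$, we conclude that $\Pi\to0$.

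(iv)$\Rightarrow$(v). We have \eqref{conv} by $(\beta)$ and $(\gamma_1)$. By Lemma~\ref{comp}(b), $\tau_k(K_{m,n})\to0$ for $k\le2g+2$. Both $\Pi$ and $H$ are linear in these.

(iii)$\Rightarrow$(v). In the same way, \eqref{conv} holds and $\Pi\to0$. If the window $|k-j|\le g+1$ lies in $(m,n]$, then $d_j(K_{m,n})=d_j(J)$. If it misses $(m,n]$, then $d_j(K_{m,n})=0$. At most $4g+4$ values of $j$ remain, and for them $d_j(K_{m,n})\le\sup_{k>m}|c_k(J)-c_k(T)|$. Hence
\begin{equation}\label{dd}
\sum_jd_j(K_{m,n})^2=\sum_{m+g+1<j\le n-g-1}d_j(J)^2+o(1).
\end{equation}
By $(\alpha)$ and Theorem~\ref{two}, $H(K_{m,n})\to0$.

(v)$\Rightarrow$(iii), (iv). By \eqref{rep}, $F(\,\cdot\,;K_{m,n})\to0$ uniformly on $\Gamma_1$, so $\tau_k(K_{m,n})\to0$ for every $k$. By Lemma~\ref{comp}(b), $(\beta)$ and all the $(\gamma_k)$ hold. Finally, $(\alpha)$ follows from \eqref{dd} and Theorem~\ref{two}.
\end{proof}

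\section{Optimality}\label{s7}

The examples for Theorem~\ref{sharp} are made of small, widely spaced bumps. By a \emph{bump} we mean a finitely supported real symmetric tridiagonal matrix $V$, with diagonal entries $v_n^b$ and off-diagonal entries $v_n^a$.

\begin{lemma}\label{glue}
Let $V_1,V_2,\dots$ be bumps supported in a common finite interval, with $T+V_i\in\cB_{\eta_0}$ and $V_i\to0$. Let $\cK\subset\C\setminus E_\rho$ be compact. One can add disjoint translates of $V_1,V_2,\dots$, in this order, to $\tilde J$ so that the resulting $J$ obeys
\[
F(x;K_{m,n})=\sum_iF(x;T+V_i)+o(1)
\]
uniformly on $\cK$. The sum is over those $i$ whose translate lies in $(m,n]$.
\end{lemma}

\begin{remark}
We always take $\cK\supset\Gamma_1$. Then the same formula holds for each $\tau_k$ and for $H$.
\end{remark}

\begin{proof}
Suppose that $V_1,\dots,V_{i-1}$ have been placed in $[1,N]$. Let $K$ be one of the finitely many matrices $K_{m,N}$, $0\le m\le N$, and let $V_i^{(\ell)}$ be the translate of $V_i$ by $\ell$. Let $\ell\to\infty$ along a sequence with $\ell\omega\to0$ modulo $\Z^g$. Translated back by $\ell$, $K$ converges strongly to $T$. So by \eqref{grad},
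\[
F(x;K+V_i^{(\ell)})-F(x;K)\to F(x;T+V_i)
\]
uniformly on $\cK$. Choose $\ell$ so that the error is below $2^{-i}$ for each of these $K$. The errors then add up to $o(1)$. The at most two bumps cut by the ends of $(m,n]$ contribute $o(1)$, again by \eqref{grad}.
\end{proof}

For a bump $V$, expand
\[
F(x;T+sV)=sF_1(x;V)+s^2F_2(x;V)+O(s^3),
\]
locally uniformly off $E_\rho$. By \eqref{grad} and (T1),
\[
yF_1=-\sum_n\bigl(v_n^bP_n+v_n^aQ_n/\tilde a_n\bigr).
\]
By Lemma~\ref{span}, every real polynomial of degree at most $g+1$ occurs as $yF_1$.

Next, $2F_2$ is \eqref{hess} at $K=T$. By (T1) and the recursion, each entry of $(x-T)^{-1}$ has the form $f+h/y$ with real polynomials $f,h$. So $yF_2$ is analytic off $E$, real on $\R\setminus E$, and $O(1/|y|)$ at the band edges. On $E$, \eqref{DB} and \eqref{born} give
\[
\Real F_2=\frac12\Bigl|\frac{P_0\sigma_V}y\Bigr|^2,\qquad \sigma_V=\sum_n\bigl(v_n^b(\psi_n^+)^2+2v_n^a\psi_n^+\psi_{n+1}^+\bigr).
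\]
By Cauchy's formula,
\begin{equation}\label{F2}
yF_2=\Pi_2+\int_E\frac{d\nu_V(t)}{A(t)(t-x)},\qquad d\nu_V=\frac{|A|P_0^2|\sigma_V|^2}{2\pi|y|}\,dt,
\end{equation}
where $\Pi_2$ is real of degree at most $g+1$. In particular, $H(T+sV)=s^2\nu_V(\R)+O(s^3)$.

\begin{lemma}\label{conc}
If $t_0$ is interior to $E$, there are bumps $V$ for which $\nu_V$ is a probability measure as close as we like, in the weak sense, to the point mass at $t_0$.
\end{lemma}

\begin{proof}
Let $V$ range over the bumps with $v_n=0$ for $|n|>N$. By \eqref{psi} and the recursion, $P_0^2\sigma_V=f+hy$, where $f,h$ are real polynomials of degree at most $2N+q$, with $q$ depending only on $g$. Such expressions form a space of dimension $4N+2q+2$. Since $\psi_n^+$ has exact order $x^{-n}$ at $\infty$, the $4N+2$ functions $(\psi_n^+)^2$, $\psi_n^+\psi_{n+1}^+$ are linearly independent. So the $P_0^2\sigma_V$ form a subspace of codimension $2q$.

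Fix $\varkappa>(r_g-l_0)^2$. The polynomials
\[
P_0^2\,\bigl(\varkappa-(x-t_0)^2\bigr)^{N-q-g}f_N,\qquad \deg f_N\le2q,
\]
form a subspace of dimension $2q+1$. Hence some $V$ has $\sigma_V=(\varkappa-(x-t_0)^2)^{N-q-g}f_N$ with $f_N\ne0$. Scale $V$ so that $f_N$ has norm one in the space of polynomials of degree at most $2q$. Then $f_N$ is bounded on $E$, and its $L^2$ norm on any given neighborhood of $t_0$ is bounded below, uniformly in $N$. By \eqref{F2}, $\nu_V/\nu_V(\R)$ concentrates at $t_0$ as $N\to\infty$. Rescale $V$ to make the mass one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We start with (b) and (c). In (b), we may assume that the points $x_1,\dots,x_{g+1}$ are distinct, and we put $\Omega(x)=\prod_j(x-x_j)(x-\bar x_j)$. In (c), put $\Omega=1$.

Pick $t_i$ interior to $[l_i,r_i]$, $0\le i\le g$. For $\deg f<g$,
\[
\sum_i\frac{f(t_i)}{\prod_{j\ne i}(t_i-t_j)}=0,
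\]
and the $i$-th denominator has the same sign as $A(t_i)$. So the $g+1$ functionals $f\mapsto f(t_i)/(A\Omega)(t_i)$ on these polynomials satisfy a linear relation with positive coefficients. Any $g$ of them are independent, so this property survives small perturbations. By Lemma~\ref{conc} and scaling, there are bumps $Y_0,\dots,Y_g$ such that $\nu=\sum_i\nu_{Y_i}$ is nonzero and
\begin{equation}\label{orth}
\int\frac{f\,d\nu}{A\Omega}=0\qquad\text{whenever }\deg f<g .
\end{equation}

Let $Z=\sum_iyF_2(\,\cdot\,;Y_i)$. We claim that there is a real polynomial $\Pi_*$ of degree at most $g+1$ such that $Z-\Pi_*$ vanishes at the $x_j$ in case (b), and is $O(x^{-g-1})$ in case (c). In case (c), this is immediate from \eqref{F2} and \eqref{orth}. In case (b), note that at a zero $x$ of $\Omega$,
\[
\frac1{t-x}=\frac1{\Omega(t)}\cdot\frac{\Omega(t)-\Omega(x)}{t-x}.
\]
The last factor is a polynomial in $t,x$ of total degree $2g+1$. Its terms of degree at least $g+2$ in $x$ have degree less than $g$ in $t$, so by \eqref{orth} they drop out of the integral in \eqref{F2}. This proves the claim.

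Choose a bump $Y_*$ with $yF_1(\,\cdot\,;Y_*)=-2\Pi_*$. Summed over the $2g+3$ bumps $\pm sY_0,\dots,\pm sY_g,s^2Y_*$, the functions $yF$ give $2s^2(Z-\Pi_*)+O(s^3)$, and the values of $H$ give $2s^2\nu(\R)+O(s^3)$. List these groups of bumps for $s=\ve k^{-1/2}$, $k=1,2,\dots$, with $\ve$ small, and apply Lemma~\ref{glue}.

Since $\sum s^3<\infty$, we get $F(x_j;K_{m,n})\to0$ in case (b), and $\tau_k(K_{m,n})\to0$ for $k\le2g+1$ in case (c). By Lemma~\ref{comp}, $J$ has the required convergence properties. Since $\sum s^2=\infty$, $H(K_{m,n})$ is unbounded in $n$, and (i) fails by Theorem~\ref{five}.

For (a), the example in (c) shows that $(\alpha)$ does not follow from the other conditions. Now fix $0\le k_0\le g+1$. Since $yF_1$ is arbitrary, there is a bump $V$ with $\tau_k(T+sV)=s\delta_{kk_0}+O(s^2)$ for $0\le k\le g+1$. Apply Lemma~\ref{glue} with $V_i=\ve V/i$. Then \eqref{l2} holds, and hence so does $(\alpha)$. For $k\le g+1$, we have $\tau_k(K_{m,n})\to0$ exactly when $k\ne k_0$. By Lemma~\ref{comp}(b), the only condition in (iii) that fails is the one belonging to $\tau_{k_0}$.
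\end{proof}

\section{Slow Convergence in the Szeg\H{o} Class}\label{s8}

Our last example makes summably small jumps along the torus and waits a long time between them.

\begin{proof}[Proof of Theorem~\ref{slow}]
Let $\vp_k=(4^{-k},0,\dots,0)$, $k\ge1$. Choose integers $0=n_0<n_1<\cdots$ with $n_k-n_{k-1}\ge e^{k^2}$, and set
\[
c_n(J)=c_n(\vp_k)\qquad\text{for }n_{k-1}<n\le n_k .
\]
Then \eqref{conv} holds, so $\sigma_{\rm ess}(J)=E$. By Lemma~\ref{lip}, among any $2g+1$ consecutive sites of the $k$-th block there is one with $|c_n(J)-c_n(T)|\ge C^{-1}4^{-k}$. So the difference is in no $\ell^p$ with $p<\infty$.

We check (b) and (c) of Theorem~\ref{TCSZ2}. By (T3), the sum of $\log(a_n/\capa(E))$ over $1\le n\le N$ telescopes within each block, and the mismatch at the $k$-th junction is $O(4^{-k})$. So (c) holds.

Let $J_k$ have the parameters of $J$ for $n\le n_k$ and those of $\tilde J$ afterwards. Then $\|J-J_k\|\le C4^{-k}$. Up to a perturbation of rank $2k$, $J_k$ is a direct sum of $k+1$ restrictions of elements of $\cT$ to intervals. Each of these is a direct summand of a perturbation of rank at most four of a matrix with spectrum $E$. Hence $J_k$ has $O(k)$ eigenvalues outside $E$, and $J$ has $O(k)$ eigenvalues at distance more than $2C4^{-k}$ from $E$. Therefore
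\[
\sum_j\dist(E_j,E)^{1/2}\le C'\sum_kk2^{-k}<\infty,
\]
which is (b).

By Theorem~\ref{TCSZ2}, $J$ is in the Szeg\H{o} class and has Szeg\H{o} asymptotics relative to an element of $\cT$ to which it is asymptotic. By \eqref{conv} and Lemma~\ref{lip}, that element is $T$.
\end{proof}

\end{document}
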